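\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[Poincar\'e inequalities for long-range percolation]{Sharp Poincar\'e inequalities and a local limit\\ theorem for long-range percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K37 (26D15, 31C20, 60K35)}

\begin{document}

\begin{abstract}
We prove that the giant component of supercritical long-range percolation
satisfies a fractional Poincar\'e inequality with no logarithmic loss. This gives
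the exact order of the spectral gap and of the return probability in the whole
stable regime. We also prove a quenched local limit theorem with an explicit
limit, both in the stable regime and, for $d\ge3$, at the critical decay exponent
$d+2$, where the spatial scale is $\sqrt{t\log t}$. The convergence holds in total
variation and at each fixed pair of vertices, but it is not uniform.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$, $0<\alpha\le2$ and $\alpha<d$. In long-range percolation on $\Z^d$,
the pairs $\{x,y\}$ are joined by edges independently, with probabilities
asymptotic to $\beta|x-y|^{-d-\alpha}$. Suppose that there is an infinite cluster
$\cC$, and let $\mu(x)$ be the degree of $x$. For the largest component $\cC_Q$ in
a cube $Q$ of side $L$, the Poincar\'e inequality of order $\alpha/2$ takes the form
\begin{equation}\label{e.poinc}
\inf_{a\in\R}\sum_{x\in\cC_Q}|u(x)-a|^2\mu(x)
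\le CL^\alpha\sum_{x,y\in\cC_Q,\ x\sim y}|u(x)-u(y)|^2 .
\end{equation}

The expected energy of a fixed function is a Gagliardo-type seminorm, and for such
seminorms the Poincar\'e inequality follows by averaging over pairs of points; see
\cite[Lemma~2.2]{DLV}. In the random graph, only a fraction $L^{-\alpha}$ of the
vertices meet an edge of length comparable to $L$, so the long edges see $u$ only
on a thin set. Benjamini, Berger and Yadin \cite{BBY}, on the cycle, and Crawford
and Sly \cite{CS1}, in all dimensions, proved \eqref{e.poinc} for $\alpha<2$ with an
additional power of $\log L$. For the heat kernel of the simple random walk,
\cite{CS1} gives the upper bound $Ct^{-d/\alpha}(\log t)^{\delta}$. Can, Croydon and
Kumagai \cite{CCK} supplied lower bounds and determined the spectral dimension.
These works leave open whether the logarithms are really present, and hence what
the order of the return probability is.

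We settle this problem. Inequality \eqref{e.poinc} holds with high probability, and
$p_t(x,y)\le Ct^{-d/\alpha}$ for all $y$ once $t$ is large. We also find the exact
asymptotics. Let $g(x)$ be the effective resistance from $x$ to infinity, with
$g(x)=\infty$ for $x\notin\cC$, let $g'$ be an independent copy of $g(0)$, and put
\begin{equation}\label{e.sigma}
\sigma=\EE\Bigl[\frac1{1+g(0)+g'}\Bigr],\qquad
\bar\mu=\EE\bigl[\mu(0)\one_{\{0\in\cC\}}\bigr].
\end{equation}
If $\alpha<2$, let $R(t)=t^{1/\alpha}$ and
$c_\alpha=\int_{\R^d}(1-\cos z_1)|z|^{-d-\alpha}\,dz$. If $\alpha=2$, let
$R(t)=\sqrt{t\log t}$ and $c_2=|S^{d-1}|/(4d)$. Let $k$ be the stable or Gaussian
density with characteristic function
\begin{equation}\label{e.k}
\widehat k(\zeta)=\exp\bigl(-\beta c_\alpha\sigma|\zeta|^\alpha/\bar\mu\bigr).
\end{equation}
Our main result states that almost surely, for all $x,y\in\cC$,
\begin{equation}\label{e.llt}
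\lim_{t\to\infty}R(t)^d\,p_t(x,y)=k(0)/\bar\mu ,
\end{equation}
and that the corresponding local limit theorem holds in total variation.

For $\alpha<2$, convergence in law to a stable process is due to Crawford and Sly
\cite{CS2} when $\alpha<1$ and to Berger and Tokushige \cite{BT} when $\alpha\ge1$.
We do not use these results. Diffusive limits for faster decay are studied in
\cite{BCKW}, and stable-like heat kernel bounds for conductance models in which a
positive proportion of all pairs is joined are in \cite{CKW}. To our knowledge,
\eqref{e.poinc} and \eqref{e.llt} are new for $\alpha<2$ even when all
nearest-neighbour edges are present, and for $\alpha=2$ even the Gaussian limit law
is new. We do not treat $d=\alpha=2$, and we prove no statement on path space.

The starting point is an argument of Dyda, Lehrb\"ack and V\"ah\"akangas
\cite[Lemma~4.6 and Theorems~4.7 and~5.1]{DLV}. They sum the elementary fractional
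Poincar\'e inequality along a chain of balls shrinking to a point. This gives
pointwise and capacitary estimates, by which the values of a function on a thin
set control its mean values. We do the same on the random graph, where the thin set
consists of the endpoints of long edges. Since $\alpha<d$, a positive proportion of
single vertices have capacity bounded from below. Passing from mean values to
endpoints then costs only a constant multiple of the energy.

The paper is organized as follows. Section~\ref{s.preli} fixes the setting and
recalls the one quantitative result on percolation that we need. The pointwise
inequality is proved in Section~\ref{s.pointwise}. In Section~\ref{s.poinc} we
deduce \eqref{e.poinc} in Theorem~\ref{t.poinc} and the heat kernel bound in
Theorem~\ref{t.heat}. Section~\ref{s.char} shows that the quenched characteristic
function of the walk is nearly deterministic and identifies the constant $\sigma$.
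The local limit theorem is Theorem~\ref{t.llt} in Section~\ref{s.llt}. Finally,
Theorem~\ref{t.converse} shows that it cannot be made uniform, in contrast to
nearest-neighbour percolation \cite{BH}.

\section{Preliminaries}\label{s.preli}

Throughout, $0<\alpha\le2$, $\alpha<d$, and $J\colon\Z^d\to[0,1]$ is an even function with
\[
J(0)=0,\qquad \lim_{|x|\to\infty}|x|^{d+\alpha}J(x)=\beta\in(0,\infty).
\]
Under $\PP$, the pairs $\{x,y\}$ are edges independently with probabilities
$J(x-y)$, and we write $x\sim y$ for an edge. We assume that either $J<1$ and there
is almost surely an infinite cluster, or $J(x)=1$ for $|x|=1$. The infinite cluster
$\cC$ is unique \cite{AKN}. The constants $c,C>0$ depend only on $d$ and $J$ and may
change from line to line.

A \emph{cube} of side $L$ is a translate of $\{0,\dots,L-1\}^d$, where $L$ is a power
of two. Its \emph{subcubes} are obtained by repeated bisection. We write
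$\Lambda_r=[-r,r)^d\cap\Z^d$. Components of a set are those of the induced graph,
and $\cC_Q$ is the largest component of $Q$, with ties broken lexicographically. We put
\[
\mu(S)=\sum_{x\in S}\mu(x),\qquad
\cE_S(u)=\sum_{\{x,y\}\subset S,\ x\sim y}|u(x)-u(y)|^2,\qquad \cE=\cE_{\Z^d},
\]
and $\|\cdot\|_q$ is the norm of $\ell^q(\mu)$. By summing along a path,
\begin{equation}\label{e.path}
|u(x)-u(y)|^2\le|S|\,\cE_S(u)\qquad\text{if $S$ is connected and }x,y\in S.
\end{equation}

An event is \emph{negligible at scale} $L$ if its probability is at most
$Ce^{-L^c}$. We use Chernoff's bound in the following form: if $W$ is a sum of
independent $[0,1]$-valued variables and $a\ge e^2\EE W$, then
$\PP(W\ge a)\le e^{-a}$. If $S,S'$ are disjoint, $|S'|\ge C$ and
$\operatorname{diam}(S\cup S')\le r$, then the assumption on $J$ gives
\begin{equation}\label{e.join}
\PP(\text{no edge joins $S$ to $S'$})\le\exp\bigl(-c|S||S'|r^{-d-\alpha}\bigr).
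\end{equation}
The next lemma follows from Biskup's \cite[Theorem~3.2]{Bi}, which builds on
\cite{Be}. It is trivial when all nearest-neighbour edges are present.

\begin{lemma}\label{l.biskup}
There is $\rho_0>0$ such that, for a cube $Q$ of side $L$, the event
$|\cC_Q|<\rho_0|Q|$ is negligible at scale $L$.
\end{lemma}

The simple random walk $X_t$ jumps at rate one to a uniformly chosen neighbour, and
stays put at an isolated vertex. Its law in a fixed graph is $P_x$, with expectation
$E_x$. The heat kernel $p_t(x,y)=P_x(X_t=y)/\mu(y)$ is symmetric and at most one on
the non-isolated vertices. We write
\[
G_\lambda(x,y)=\int_0^\infty e^{-\lambda t}p_t(x,y)\,dt,
\]
so that $g(x)=G_0(x,x)$ for $x\in\cC$.

Let $d\QQ=\bar\mu^{-1}\mu(0)\one_{\{0\in\cC\}}\,d\PP$, and denote the norms of
$L^2(\PP)$ and $L^2(\QQ)$ by $\|\cdot\|_\PP$ and $\|\cdot\|_\QQ$. We identify a random
variable $\phi=\phi(0)$ with the stationary field $\phi(x)$ of its translates. For
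$\xi\in\R^d$ define
\[
\cH_\xi\phi=\frac1{\mu(0)}\sum_{y\sim0}\bigl(\phi(0)-e^{i\xi\cdot y}\phi(y)\bigr).
\]
Translation invariance gives
\begin{equation}\label{e.form}
\langle\cH_\xi\psi,\phi\rangle_\QQ=\frac1{2\bar\mu}\,\EE\Bigl[\one_{\{0\in\cC\}}\sum_{y\sim0}
\bigl(e^{i\xi\cdot y}\psi(y)-\psi(0)\bigr)\overline{\bigl(e^{i\xi\cdot y}\phi(y)-\phi(0)\bigr)}\Bigr].
\end{equation}
Thus $\cH_\xi$ is bounded, self-adjoint and nonnegative on $L^2(\QQ)$, and
$e^{-t\cH_\xi}1=E_0[e^{i\xi\cdot X_t}]$. The case $\xi=0$ shows that the graph seen
from the walk is stationary under $\QQ$. Hence the sum of $|z|^{\alpha/2}$ over the
jumps $z$ made before time $t$ has mean at most
$t\bar\mu^{-1}\sum_yJ(y)|y|^{\alpha/2}\le Ct$. Since $\alpha/2\le1$, it follows that
\begin{equation}\label{e.exit}
\EE_\QQ\,P_0\Bigl(\sup_{s\le t}|X_s|\ge M\Bigr)\le CtM^{-\alpha/2}.
\end{equation}

\section{Pointwise inequalities}\label{s.pointwise}

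The hierarchy of cubes in the next proof is modelled on the one that Berger
\cite{Be} used to prove transience. On each level we apply the Poincar\'e inequality
obtained by averaging over pairs, which here is the identity
\begin{equation}\label{e.pairs}
\sum_{i=1}^N|a_i-\bar a|^2=\frac1N\sum_{i<j}|a_i-a_j|^2,\qquad \bar a=\frac1N\sum_{i=1}^Na_i ,
\end{equation}
and then we sum over the levels as in \cite{DLV}.

\begin{theorem}\label{t.pointwise}
There are constants $A,\rho>0$ with the following property. Outside an event
negligible at scale $L$, a cube $Q$ of side $L$ contains a set $K(Q)$ with
$|K(Q)|\ge\rho|Q|$ such that
\begin{equation}\label{e.pointwise}
|u(x)-u(y)|^2\le A\,\cE_Q(u)\qquad\text{for all $x,y\in K(Q)$ and all functions $u$.}
\end{equation}
The event and the set $K(Q)$ depend only on the edges inside $Q$.
\end{theorem}

We call such a cube \emph{good} and $K(Q)$ its \emph{core}. By \eqref{e.pointwise},
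the core lies in one component of $Q$.

\begin{proof}
Fix $0<\gamma<1$ with $2d\gamma^2>d+\alpha$, write $n'=\lfloor\gamma n\rfloor$, and let
$n_0$ be large. By induction on $n$ we define the good cubes $Q$ of side $2^n$. To
each of them we attach a core $K(Q)$, a family $\cF(Q)$ of disjoint good cubes whose
cores partition $K(Q)$, and a mean value $m_Q=m_Q(u)$.

If $n<n_0$, then $Q$ is good when $|\cC_Q|\ge\rho_0|Q|$. We put $K(Q)=\cC_Q$ and
$\cF(Q)=\{Q\}$, and $m_Q$ is the arithmetic mean of $u$ on $\cC_Q$.

If $n\ge n_0$, let $\cF(Q)=\{Q_1,\dots,Q_N\}$ consist of the good subcubes of side
$2^{n'}$. Put $K(Q)=\bigcup_iK(Q_i)$ and $m_Q=N^{-1}\sum_im_{Q_i}$. For $j\ne i$ choose
$Q_{ij}\in\cF(Q_i)$ by a fixed rule, so that each member of $\cF(Q_i)$ is chosen at
most $\lceil N/|\cF(Q_i)|\rceil$ times. We call $Q$ good if the proportion of good
subcubes is at least $1-1/n$ and if, for all $i<j$, there is an edge
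$\{x_{ij},x_{ji}\}$ with $x_{ij}\in K(Q_{ij})$ and $x_{ji}\in K(Q_{ji})$.

The terms of $n,n',n'',\dots$ decrease geometrically, so every good cube satisfies
\[
|K(Q)|\ge\rho_0\Bigl(1-\frac1{(1-\gamma)n_0}\Bigr)|Q|\ge\rho|Q|,\qquad \rho=\rho_0/2 .
\]
Let $q_n$ be the probability that $Q$ is not good. By Lemma~\ref{l.biskup},
$q_n\le n^{-2}$ for $n_0'\le n<n_0$. Let $n\ge n_0$ and assume $q_{n'}\le(n')^{-2}$.
The subcubes are good independently, and the edges between them are independent of
the edges inside them. Each $Q_{ij}$ has side at least $2^{\gamma^2n-2}$. Chernoff's
bound and \eqref{e.join} give
\[
q_n\le\exp\bigl(-2^{d(1-\gamma)n}/n\bigr)+2^{2dn}\exp\bigl(-c\,2^{(2d\gamma^2-d-\alpha)n}\bigr),
\]
with $c$ independent of $n_0$. This is at most $n^{-2}$ if $n_0$ is large. The
displayed bound therefore holds for all $n\ge n_0$, which is the required estimate of
the probability.

We next find constants $a_n\ge1$ such that, for good $Q$ of side $2^n$ and any points
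$x_{Q'}\in K(Q')$,
\begin{equation}\label{e.induct}
\sum_{Q'\in\cF(Q)}|u(x_{Q'})-m_Q|^2\le a_n^2\,\cE_Q(u).
\end{equation}
For $n<n_0$ we can take $a_n^2=2^{dn_0}$, by \eqref{e.path}. Let $n\ge n_0$, and let
$N_*$ be the least of the numbers $N$ and $|\cF(Q_i)|$. From \eqref{e.pairs} and the
induction hypothesis,
\begin{align*}
\sum_i|m_{Q_i}-m_Q|^2
&\le\frac3N\Bigl(\sum_{i<j}|u(x_{ij})-u(x_{ji})|^2+\sum_i\sum_{j\ne i}|u(x_{ij})-m_{Q_i}|^2\Bigr)\\
&\le\frac3N\Bigl(1+\Bigl\lceil\frac N{N_*}\Bigr\rceil a_{n'}^2\Bigr)\cE_Q(u)
\le\frac{9a_{n'}^2}{N_*}\,\cE_Q(u).
\end{align*}
The induction hypothesis also gives $|u(x)-m_{Q_i}|^2\le a_{n'}^2\cE_{Q_i}(u)$ for
every $x\in K(Q_i)$. By Minkowski's inequality, \eqref{e.induct} holds with
$(1+3N_*^{-1/2})a_{n'}$ in place of $a_n$. If $n'\ge n_0$, then
$N_*\ge2^{d(1-\gamma)n'-1}$. The remaining case $n'<n_0\le n$ occurs once in each chain
and contributes a factor at most $4$. Thus the $a_n$ can be taken bounded, and
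\eqref{e.pointwise} follows with $A=4\sup_na_n^2$.
\end{proof}

\section{Poincar\'e inequalities and heat kernel bounds}\label{s.poinc}

A vertex of $\cC$ may be attached to the rest of the cluster by a single very long
edge. For this reason the inequality is stated for sets $\widetilde Q$ that differ
slightly from $Q\cap\cC$. The case $\Lambda=Q$ is \eqref{e.poinc}.

\begin{theorem}\label{t.poinc}
Let $L$ be a power of two and $\Lambda$ a cube of side at least $L$. Outside an event
of probability at most $C|\Lambda|e^{-L^c}$, the following hold.
\begin{itemize}
\item[(i)] We have $\cC_\Lambda\subset\cC$, and every other component of $\Lambda$ has
at most $L^{1/2}$ vertices.
\item[(ii)] There is a partition of $\cC_\Lambda$ into sets $\widetilde Q$, indexed by
the subcubes $Q$ of side $L$, with
\[
cL^d\le|\widetilde Q|\le\mu(\widetilde Q)\le CL^d,\qquad
\mu\bigl(\widetilde Q\,\triangle\,(Q\cap\cC)\bigr)\le CL^{d-c}.
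\]
\item[(iii)] Let $\Pi u$ equal the $\mu$-average of $u$ on each $\widetilde Q$ and vanish
outside $\cC_\Lambda$. Then
\begin{equation}\label{e.cells}
\sum_{x\in\cC_\Lambda}|u(x)-\Pi u(x)|^2\mu(x)\le CL^\alpha\cE_{\cC_\Lambda}(u)
\end{equation}
for every $u$. If $u$ vanishes outside $\Lambda\cap\cC$, then also
\begin{equation}\label{e.zero}
\|u-\Pi u\|_2^2\le CL^\alpha\cE(u).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $L$ is large. Put $\eps=\min\{\alpha,1\}/2$, $\theta=\alpha/(4d)$
and $H=L^{\theta\alpha/d}$, and let $h$ be the largest power of two with
$h^5\le H^{\eps/2}$. Each event discarded below has probability at most
$C|\Lambda|e^{-L^c}$.

\emph{Step 1: the sets $\widetilde Q$.}
The expected number of edges with exactly one endpoint in a cube of side $r$ is at
most $C\sum_yJ(y)\min\{r^d,|y|r^{d-1}\}=o(r^{d-\eps})$. By Chernoff's bound and
Theorem~\ref{t.pointwise}, we may assume that $\mu\le h$ on $\Lambda$ and that every
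subcube $Q$ of side $r\in[h,L]$ is good, has $\mu(Q)\le Cr^d$, and is left by at most
$r^{d-\eps}$ edges.

For a subcube $q$ of side $h$, let $B_q$ be the component of $q$ containing $K(q)$,
and put $B=\bigcup_qB_q$. By \eqref{e.join} we may assume that $B_q$ and $B_{q'}$ are
joined by an edge whenever $q$ and $q'$ share a face. Then $B\cap Q$ is connected for
every subcube $Q$ of side at least $h$.

We divide $\Lambda\setminus B$ into connected \emph{pieces}. A component of
$\Lambda\setminus B$ with fewer than $h^3$ vertices is one piece. In any other
component, take a rooted spanning tree, repeatedly remove a minimal subtree of
descendants with at least $h^3$ vertices, and add what remains to the last subtree
removed. This gives \emph{large} pieces, with between $h^3$ and $2h^4$ vertices. The
construction uses only the edges inside the cubes $q$ and inside $\Lambda\setminus B$.
Given these edges, the vertices $x\in\Lambda\setminus B$ are independently joined to
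$B_{q(x)}$, where $q(x)$ is a neighbour of the cube containing $x$, and each fails
with probability at most $\exp(-ch^{-\alpha})$. A large piece therefore has no edge
to $B$ with probability at most $e^{-ch}$, and we may assume that every large piece
has such an edge.

It follows that $\cC_\Lambda$ consists of $B$ and the pieces adjacent to $B$. The other
components of $\Lambda$ are pieces with fewer than $h^3\le L^{1/2}$ vertices. For each
piece adjacent to $B$, fix an edge to $B$ and let $\pi$ map the piece to the endpoint
in $B$. Let $\pi(x)=x$ on $B$, and put $\widetilde Q=\pi^{-1}(Q)$ for subcubes $Q$ of
side $r\in[H,L]$. These sets are connected and form nested partitions of
$\cC_\Lambda$. A vertex of $\widetilde Q\triangle(Q\cap\cC_\Lambda)$ or of
$Q\cap\cC\setminus\cC_\Lambda$ lies in a piece incident to an edge leaving $Q$. Each
piece has measure at most $2h^5$, and so
\begin{equation}\label{e.diff}
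\mu\bigl(\widetilde Q\triangle(Q\cap\cC_\Lambda)\bigr)+\mu(Q\cap\cC\setminus\cC_\Lambda)\le Cr^{d-\eps/2}.
\end{equation}
Since $|K(Q)|>h^3$, the core of $Q$ lies in $\cC_\Lambda$. Hence
\begin{equation}\label{e.size}
|K(Q)\cap\widetilde Q|\ge\tfrac12\rho r^d,\qquad \mu(\widetilde Q)\le Cr^d .
\end{equation}

Apply this step to an increasing sequence of cubes that starts with $\Lambda$ and
doubles in side, each time with $L$ equal to the side. Outside a negligible event,
the largest component of each cube lies in the largest component of the next, by
size. Thus $\cC_\Lambda\subset\cC$. This proves (i) and (ii).

\emph{Step 2: one change of scale.}
Write $V(Q)=\min_a\sum_{x\in\widetilde Q}|u(x)-a|^2\mu(x)$. Let $b$ be a fixed power of
two and $N=b^d$. Let $Q$ be a subcube of side $r\in[L^\theta,L]$, with subcubes
$Q_1,\dots,Q_N$ of side $r/b$. We show that, outside a negligible event,
\begin{equation}\label{e.step}
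V(Q)\le C_0\sum_{i=1}^NV(Q_i)+C(b)\,r^\alpha\cE_Q(u)\qquad\text{for all }u,
\end{equation}
where $C_0$ does not depend on $b$.

Let $D=D(b)\ge1$ be large, and let $\ell$ be the least power of two with
$\ell^d\ge Dr^\alpha$. Then $H\le\ell\le r/b^2$, because $\alpha<d$. Divide the
subcubes of side $\ell$ of each $Q_i$ into $N$ groups $S_{i1},\dots,S_{iN}$, each with
$n=(r/\ell)^d/N^2$ members. For $i<j$, take a maximal family of edges from the cores
of cubes in $S_{ij}$ to the cores of cubes in $S_{ji}$ such that no cube meets two
of the edges. If it has fewer than $n/2$ members, then each group contains $n/2$
cubes such that no edge joins the two unions of cores. Given the edges inside the
cubes of side $\ell$, by \eqref{e.join} this has probability at most
\[
4^n\exp\bigl(-c(n\ell^d)^2r^{-d-\alpha}\bigr)\le4^n\exp(-cnD/N^2)\le e^{-n}
\]
when $D$ is large. Since $n\ge c(b)r^{d-\alpha}$, we may assume that all these families
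have at least $n/2$ edges.

Let $a_i$ be the $\mu$-average of $u$ on $\widetilde Q_i$. Let $q\subset Q_i$ have side
$\ell$, and let $x\in K(q)$. Averaging \eqref{e.pointwise} over
$y\in K(q)\cap\widetilde q$ and using \eqref{e.size}, we get
\[
|u(x)-a_i|^2\le2A\,\cE_q(u)+\frac4{\rho\ell^d}\sum_{y\in\widetilde q}|u(y)-a_i|^2\mu(y).
\]
For a chosen edge from $x\in Q_i$ to $x'\in Q_j$, write $a_i-a_j$ as the sum of
$a_i-u(x)$, $u(x)-u(x')$ and $u(x')-a_j$. Each $q$ meets at most one chosen edge, so
summation over all of them gives
\[
\frac n2\sum_{i<j}|a_i-a_j|^2\le3(1+2A)\,\cE_Q(u)+\frac{12}{\rho\ell^d}\sum_iV(Q_i).
\]
On the other hand, \eqref{e.size}, \eqref{e.pairs} and $r^d/N^2=n\ell^d$ give
\[
V(Q)\le\sum_iV(Q_i)+\sum_i\mu(\widetilde Q_i)|a_i-\bar a|^2
\le\sum_iV(Q_i)+Cn\ell^d\sum_{i<j}|a_i-a_j|^2 ,
\]
with $C$ independent of $b$. Since $\ell^d\le2^dDr^\alpha$, inequality \eqref{e.step} follows.

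\emph{Step 3: iteration.}
Choose $b$ with $C_0\le b^{\alpha/2}$, and iterate \eqref{e.step} from side $L$ until
the side drops below $L^\theta$. At that scale \eqref{e.path} and \eqref{e.size} give
$V(Q)\le CL^{2d\theta}\cE_{\widetilde Q}(u)$, and $2d\theta=\alpha/2$. The accumulated
power of $C_0$ is at most $L^{\alpha/2}$. Hence the left-hand side of \eqref{e.cells} is at most
\[
C\Bigl(\sum_{j\ge0}b^{j\alpha/2}(Lb^{-j})^\alpha+L^{\alpha/2}L^{\alpha/2}\Bigr)\cE_\Lambda(u)
\le CL^\alpha\cE_\Lambda(u).
\]
Taking $u=0$ on the other components gives \eqref{e.cells}. If another component $S$
of $\Lambda$ lies in $\cC$, then $S$ has an edge leaving $\Lambda$. For $u$ as in
\eqref{e.zero}, the sum of $|u|^2\mu$ over $S$ is then at most
$\mu(S)|S|\le h^7\le L^\alpha$ times the energy of the edges meeting $S$. This proves
\eqref{e.zero}.
\end{proof}

\begin{corollary}\label{c.gap}
Let $\alpha<2$, and let $Q$ be a cube of side $L$. Outside an event negligible at
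scale $L$, the spectral gap of the simple random walk on $\cC_Q$ lies between
$cL^{-\alpha}$ and $CL^{-\alpha}$.
\end{corollary}

\begin{proof}
The degrees in $\cC_Q$ are at most $\mu$, so \eqref{e.cells} gives the lower bound.
For $u(x)=x_1/L$, Chernoff's bound gives $\cE_Q(u)\le CL^{d-\alpha}$. Since
$|\cC_Q|\ge cL^d$, we also have $\sum_{x\in\cC_Q}|u(x)-a|^2\ge cL^d$ for all $a$.
\end{proof}

The corollary also holds for arbitrary side lengths. One bisects as evenly as
possible and takes as the core of each resulting box the core of a largest cube
inside it. The proof is otherwise unchanged.

We pass to the heat kernel by the method of Nash \cite{Na}.

\begin{theorem}\label{t.heat}
There are stationary random variables $T_x$ with $\PP(T_x>t)\le Ce^{-t^c}$ such that
\[
p_t(x,y)\le Ct^{-d/\alpha}\qquad\text{for all $x,y\in\cC$ and $t\ge T_x$.}
\]
\end{theorem}

\begin{proof}
It is enough to consider $x=0$. Let $\Lambda(L)=\Lambda_M$ with
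$M=2^{\lfloor L^{c'}\rfloor}$, where $c'>0$ is smaller than the exponent in the
probability bound of Theorem~\ref{t.poinc}. Let $L_0$ be the least power of two, above
a large constant, such that the following holds for all powers of two $L\ge L_0$: the
conclusions of that theorem are true for $L$ and $\Lambda(L)$, and, if $0\in\cC$,
\begin{equation}\label{e.stay}
P_0\bigl(X\text{ leaves $\Lambda(L)$ by time }(2L)^{2\alpha}\bigr)\le L^{-2d}.
\end{equation}
By Theorem~\ref{t.poinc}, \eqref{e.exit} and Markov's inequality, the event $L_0>L$ is
negligible at scale $L$. Put $T_0=L_0^{2\alpha}$.

Given $t\ge T_0$, choose $L\ge L_0$ with $L^{2\alpha}\le t<(2L)^{2\alpha}$, and let
$p^*$ be the heat kernel of the walk killed on leaving $\Lambda(L)$. For
$y\in\Lambda(L)\cap\cC$ put $\phi(s)=\|p^*_s(y,\cdot)\|_2^2\le1$. Then
$\phi'(s)=-2\cE(p_s^*(y,\cdot))$. We apply \eqref{e.zero} at any scale $L'\ge L$,
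where $\|\Pi u\|_2^2\le C(L')^{-d}\|u\|_1^2$, and obtain
\[
\phi\le-C(L')^\alpha\phi'+C(L')^{-d}.
\]
The least $L'\ge L$ for which the last term is at most $\phi/2$ gives
$-\phi'\ge c\,\phi\min\{L^{-\alpha},\phi^{\alpha/d}\}$. Thus $\phi\le L^{-d}$ from time
$CL^\alpha\log L\le t/4$ on, and then $(\phi^{-\alpha/d})'\ge c$. Hence
$\phi(t/2)\le Ct^{-d/\alpha}$. The Cauchy--Schwarz inequality gives
$p_t^*(0,y)\le Ct^{-d/\alpha}$, and \eqref{e.stay} gives
$p_t(0,y)\le p_t^*(0,y)+L^{-2d}$ for every $y\in\cC$.
\end{proof}

We record three consequences. Since $d>\alpha$, we have $g(x)\le T_x+C$ on $\cC$. So
$g(0)\one_{\{0\in\cC\}}$ has all moments, and $\sigma>0$. Next, if $0\in\cC$, then
$G_0(0,y)\to0$ as $|y|\to\infty$, by dominated convergence. Finally, let $\cC_r(x)$
be the largest component of $x+\Lambda_r$. Then
\begin{equation}\label{e.local}
\PP\bigl(0\in\cC\setminus\cC_r(0)\bigr)\le Cr^{-c}.
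\end{equation}
Indeed, by Theorem~\ref{t.poinc}(ii) and translation invariance, some cube $Q\ni0$ of
side $r$ satisfies $\PP(0\in\cC\setminus\cC_Q)\le Cr^{-c}$. Also $\cC_Q\subset\cC_r(0)$
outside a negligible event, by (i).

\section{Asymptotics of the characteristic function}\label{s.char}

In this section $\xi\ne0$ is small, the symbol $o(\cdot)$ refers to $\xi\to0$, and
\[
\lambda=\lambda(\xi)=\sum_yJ(y)(1-\cos\xi\cdot y).
\]
Comparison with an integral gives
\begin{equation}\label{e.lambda}
\lambda(\xi)=(1+o(1))\begin{cases}\beta c_\alpha|\xi|^\alpha,&\alpha<2,\\
2\beta c_2|\xi|^2\log(1/|\xi|),&\alpha=2.\end{cases}
\end{equation}
In particular $|\xi|^2=o(\lambda)$. Write $e_\xi(x)=e^{i\xi\cdot x}$, and define
\[
f(x)=\lambda\int_0^\infty e^{-\lambda t}E_x[e_\xi(X_t)]\,dt,\qquad \psi(x)=e^{-i\xi\cdot x}f(x).
\]
The field $\psi$ is stationary, $|\psi|\le1$, and $\psi=\lambda(\lambda+\cH_\xi)^{-1}1$
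in $L^2(\QQ)$. Its mean $\bar\psi=\EE_\QQ\psi$ lies in $(0,1]$. With
$\Delta u(x)=\sum_{y\sim x}(u(x)-u(y))$, we have
\begin{equation}\label{e.eq}
(\lambda\mu+\Delta)f=\lambda\mu e_\xi .
\end{equation}
On bounded functions on the non-isolated vertices, $\lambda\mu+\Delta$ is inverted by
the kernel $G_\lambda$. Let the superscripts $+$ and $-$ refer to the graph with and
without a given edge $\{a,b\}$. Subtracting the two equations \eqref{e.eq} gives
\begin{equation}\label{e.edge}
(\lambda\mu^\pm+\Delta^\pm)(f^+-f^-)
=\lambda(\delta_a+\delta_b)(e_\xi-f^\mp)-(\delta_a-\delta_b)\bigl(f^\mp(a)-f^\mp(b)\bigr).
\end{equation}

Let $h$ be a power of two comparable to $(\log(1/\lambda))^{A_1}$. We take $A_1$ so
large that the negligible events used below have probability $O(\lambda^2)$ at all
scales $r\ge h$. Let $\chi_r(x)$ be the indicator of $x\in\cC_r(x)$, and let $Z_r(x)$
be the arithmetic mean of $\psi$ on $\cC_r(x)$. For $r\ge h$ and $|v|_\infty\le2r$,
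\begin{equation}\label{e.osc}
\bigl\|\chi_r(0)\bigl(\psi(0)-Z_r(0)\bigr)\bigr\|_\PP+\|Z_r(v)-Z_r(0)\|_\PP\le Cr^d\sqrt\lambda .
\end{equation}
To see this, note that $\cC_r(0)\cup\cC_r(v)\subset\cC_{4r}(0)\subset\cC$ outside a
negligible event. Moreover
$\EE\,\cE_{\Lambda_{4r}\cap\cC}(f)\le Cr^d\langle\cH_\xi\psi,\psi\rangle_\QQ\le Cr^d\lambda$
by \eqref{e.form}. Now use \eqref{e.path} and
$|\psi(x)-\psi(y)|\le|f(x)-f(y)|+|\xi||x-y|$.

The next proof uses the Efron--Stein inequality \cite{ES}. Variance bounds of this
kind, and the operators $\cH_\xi$, are familiar from the homogenization of uniformly
elliptic equations; see \cite{GO} and \cite{CN}, respectively.

\begin{lemma}\label{l.conc}
We have $\|\psi-\bar\psi\|_\QQ\le C\lambda^c$.
\end{lemma}

\begin{proof}
Let $r$ be a power of two comparable to $\lambda^{-1/(4d)}$, and write $Z=Z_r$. Let
$Y(x)$ be the conditional expectation of $Z(x)$ given the edges inside $x+\Lambda_r$.
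Fix edges inside $\Lambda_r$ for which $|\cC_r(0)|\ge cr^d$. Let $\nu$ be the uniform
probability on $\cC_r(0)$, and put $w=\sum_x\nu(x)e^{-i\xi\cdot x}G_\lambda(x,\cdot)$.
By \eqref{e.edge} with the upper signs, deleting an edge $\{a,b\}\not\subset\Lambda_r$
changes $Z(0)$ by at most
\[
2\lambda\bigl(|w(a)|+|w(b)|\bigr)+2|w(a)-w(b)| .
\]
By the Efron--Stein inequality, the conditional variance of $Z(0)$ is at most the
conditional mean of the sum of the squares of these changes over the edges present.
That sum is at most
\[
C\bigl(\lambda\|w\|_2^2+\cE(w)\bigr)\le C\sum_{x,y}\nu(x)\nu(y)G_\lambda(x,y).
\]
The last sum is always at most $1/\lambda$. Outside a negligible event,
$\cC_r(0)\subset\cC$ and $T_x\le r^\alpha$ on $\Lambda_r$. Then Theorem~\ref{t.heat}
bounds the sum by
\[
r^\alpha\max\nu+C\int_{r^\alpha}^\infty t^{-d/\alpha}\,dt\le Cr^{\alpha-d}.
\]
Hence $\|Z(0)-Y(0)\|_\PP\le C\lambda^c$.

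For $v=(2r,0,\dots,0)$, the variables $Y(0)$ and $Y(v)$ are independent and have the
same law. By \eqref{e.osc}, their difference has norm at most $C\lambda^c$. Thus $Y(0)$,
and with it $Z(0)$, is within $C\lambda^c$ of a constant in $L^2(\PP)$. By
\eqref{e.osc} and \eqref{e.local}, the same holds for $\psi(0)$ on $\{0\in\cC\}$. Since
$|\psi|\le1$ and $\mu(0)\in L^2(\PP)$, the Cauchy--Schwarz inequality gives the claim.
\end{proof}

We now compute $\bar\psi$. The computation shows that a long edge acts in series with
the resistances from its endpoints to infinity. This is an electrical form of the
repeated crossings of long edges that are analysed in \cite{CS2}.

\begin{lemma}\label{l.mean}
We have $\bar\psi\to\bar\mu/(\bar\mu+\sigma)$ as $\xi\to0$.
\end{lemma}

\begin{proof}
Put $\eps_y=e^{i\xi\cdot y}-1$. Let $D_y$ be the value of
$\one_{\{0\in\cC\}}(f(y)-f(0))$ in the graph to which the edge $\{0,y\}$ has been
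added. From \eqref{e.form} and $\cH_\xi\psi=\lambda(1-\psi)$ we get
\begin{equation}\label{e.main}
2\bar\mu\lambda(1-\bar\psi)=\sum_yJ(y)\,\overline{\eps_y}\;\EE D_y
\end{equation}
and the first of the relations
\begin{equation}\label{e.cs}
\sum_yJ(y)\|D_y\|_\PP^2\le2\bar\mu\lambda,\qquad
\sum_yJ(y)|\eps_y|^2=2\lambda,\qquad \sum_yJ(y)|\eps_y|\le C\sqrt\lambda .
\end{equation}
The other two follow from the definition of $\lambda$ and the summability of $J$. Let
$0<c_1\le1/2$ be an admissible exponent in Lemma~\ref{l.conc}. Set
$M=\lambda^{c_1/2}/|\xi|$ if $\alpha<2$, and $M=h^{4d}$ if $\alpha=2$. In both cases
$M/h\to\infty$ and, by \eqref{e.lambda}, $\sum_{|y|<M}J(y)|\eps_y|^2=o(\lambda)$. By
\eqref{e.cs}, the terms with $|y|<M$ contribute $o(\lambda)$ to \eqref{e.main}. All
estimates below are uniform in $|y|\ge M$.

Define $g_h(x)\in[0,\infty]$ by letting $(1+g_h(x))^{-1}$ be the conditional
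expectation of $(1+g(x))^{-1}$ given the edges inside $x+\Lambda_h$. Put
\[
\kappa(x,y)=\frac{\chi_h(x)\chi_h(y)}{1+g_h(x)+g_h(y)} .
\]
By martingale convergence, \eqref{e.local} and Theorem~\ref{t.poinc}(i), we have
$g_h(0)\to g(0)$ and $\chi_h(0)\to\one_{\{0\in\cC\}}$ in probability. The cubes
$\Lambda_h$ and $y+\Lambda_h$ are disjoint, so $\EE\kappa(0,y)\to\sigma$. We claim that
\begin{equation}\label{e.claim}
\EE\bigl|D_y-\kappa(0,y)\bigl(f(y)-f(0)\bigr)\bigr|\le o(1)\|D_y\|_\PP+o(\sqrt\lambda).
\end{equation}
Outside an event of probability $O(\lambda^2)$, we have $\kappa(0,y)=0$ unless
$0,y\in\cC$. We ignore this event and distinguish three cases.

If $0\sim y$, the expression inside the expectation is at most $|D_y|$. This case has
probability $J(y)=o(1)$.

Suppose that $0\not\sim y$ and that one of the two vertices lies in a finite cluster
$S$. Then $D_y=0$ unless the other lies in $\cC$. If it does, summing \eqref{e.eq} for
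$f^+$ over $S$ gives $|D_y|\le2\lambda(\mu(S)+1)$. This is $O(\lambda^{3/4})$ unless
$\lambda^{-1/4}<\mu(S)<\infty$, which has probability $o(1)$.

Suppose finally that $0\not\sim y$ and $0,y\in\cC$. By \eqref{e.edge} with the lower signs,
\[
f(y)-f(0)=(1+\varrho_y)D_y+O\bigl(\lambda(g(0)+g(y))\bigr),
\]
where $\varrho_y=G_\lambda(0,0)+G_\lambda(y,y)-2G_\lambda(0,y)$. In this case
$0\le\varrho_y\le g(0)+g(y)$, and $\varrho_y-g(0)-g(y)\to0$ in probability, because
$G_\lambda(0,0)\to g(0)$ and $G_0(0,y)\to0$. Since $g$ has all moments on $\cC$, the
variable $1-\kappa(0,y)(1+\varrho_y)$, restricted to this case, tends to zero in
$L^2(\PP)$. The Cauchy--Schwarz inequality now gives \eqref{e.claim} in all three cases.

We have $f(y)-f(0)=\eps_y\psi(y)+\psi(y)-\psi(0)$, and
$\EE[\kappa(0,y)\psi(y)]=\sigma\bar\psi+o(1)$ by Lemma~\ref{l.conc}. Hence
\eqref{e.main}, \eqref{e.cs} and \eqref{e.claim} give
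\[
2\bar\mu\lambda(1-\bar\psi)=2\lambda\sigma\bar\psi+\sum_{|y|\ge M}J(y)\,\overline{\eps_y}\,W(y)+o(\lambda),
\]
where $W(y)=\EE[\kappa(0,y)(\psi(y)-\psi(0))]$. It remains to show that the sum is $o(\lambda)$.

If $\alpha<2$, then $|W(y)|\le C\lambda^{c_1}$ by Lemma~\ref{l.conc}. The sum is
bounded by $C\lambda^{c_1}M^{-\alpha}=o(\lambda)$.

Let $\alpha=2$, so that $d\ge3$, and write $Z=Z_h$. By \eqref{e.osc} and the triangle
inequality along a lattice path, $\|Z(v)-Z(0)\|_\PP\le C|v|h^d\sqrt\lambda$ for all
$v$. Together with \eqref{e.osc} and stationarity, this gives
\[
W(y)=\EE\bigl[\kappa(v,y+v)\bigl(Z(y)-Z(0)\bigr)\bigr]+O\bigl((1+|v|)h^d\sqrt\lambda\bigr).
\]
Average over $|v|\le|y|^{1/2}$. Each variable $\kappa(v,y+v)$ is independent of all but
$Ch^d$ of the others, so their average has variance at most $Ch^d|y|^{-d/2}$. Since
$\EE[Z(y)-Z(0)]=0$, we obtain
\[
|W(y)|\le Ch^d\sqrt\lambda\,\bigl(h^{d/2}|y|^{1-d/4}+|y|^{1/2}\bigr)\le Ch^{2d}\sqrt\lambda\,|y|^{1/2}.
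\]
As $|\eps_y|\le|\xi||y|$, the sum is bounded by
$C|\xi|\sqrt\lambda\,h^{2d}M^{-1/2}=C|\xi|\sqrt\lambda=o(\lambda)$.
\end{proof}

The two lemmas concern one value of the resolvent parameter. The spectral theorem
extends them to all times.

\begin{theorem}\label{t.char}
There is a deterministic function $s(\xi)=(1+o(1))\,\sigma\lambda(\xi)/\bar\mu$ such
that, for all small $\xi$ and all $T>0$,
\[
\EE_\QQ\sup_{T\le t\le2T}\bigl|E_0[e^{i\xi\cdot X_t}]-e^{-ts(\xi)}\bigr|\le C|\xi|^c .
\]
\end{theorem}

\begin{proof}
Define $s(\xi)$ by $\bar\psi=\lambda/(\lambda+s(\xi))$. Its asymptotics follow from
Lemma~\ref{l.mean}. Since $s(\xi)$ is comparable to $\lambda$, for all $s,t\ge0$ we have
\[
|e^{-ts}-e^{-ts(\xi)}|\le C\min\Bigl\{1,\Bigl|\frac s{s(\xi)}-1\Bigr|\Bigr\}
\le C\Bigl|\frac\lambda{\lambda+s}-\bar\psi\Bigr| .
\]
Square this and integrate against the spectral measure of $\cH_\xi$ at the vector $1$.
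For $F_t=e^{-t\cH_\xi}1-e^{-ts(\xi)}$ we get
$\|F_t\|_\QQ\le C\|\psi-\bar\psi\|_\QQ\le C\lambda^c$. Also
$\|\partial_tF_t\|_\QQ\le2/t$. The claim follows from
\[
\sup_{T\le t\le2T}|F_t|^2\le|F_T|^2+2\int_T^{2T}|F_t||\partial_tF_t|\,dt.\qedhere
\]
\end{proof}

\section{Local limit theorems}\label{s.llt}

Recall the scale $R(t)$ and the density $k$ from \eqref{e.sigma} and \eqref{e.k}.
Fourier inversion, used as in Stone \cite{St}, gives the law of $X_t$ on cubes that are
polynomially smaller than $R(t)$. Inside these cubes the heat kernel is nearly constant
by the Poincar\'e inequality.

\begin{theorem}\label{t.llt}
Almost surely, the limit \eqref{e.llt} holds for all $x,y\in\cC$, and
\begin{equation}\label{e.lq}
\lim_{t\to\infty}\frac1{R(t)^d}\sum_{y\in\cC}
\Bigl|R(t)^dp_t(x,y)-\frac1{\bar\mu}\,k\Bigl(\frac{y-x}{R(t)}\Bigr)\Bigr|^q\mu(y)=0
\end{equation}
for all $x\in\cC$ and $1\le q\le2$. If $\alpha<2$, then \eqref{e.lq} holds for all
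$1\le q<\infty$.
\end{theorem}

\begin{proof}
By translation invariance, it is enough to prove \eqref{e.lq} for $x=0$, almost surely
under $\QQ$. Write $R=R(t)$ and fix a small $\eps>0$. By Theorem~\ref{t.char},
\[
\EE_\QQ\sup_{T\le t\le2T}\int_{|\zeta|\le R^\eps}
\bigl|E_0[e^{i\zeta\cdot X_t/R}]-e^{-ts(\zeta/R)}\bigr|\,d\zeta\le CR(T)^{d\eps-c(1-\eps)} ,
\]
which is summable over powers of two $T$. By \eqref{e.lambda}, the function
$e^{-ts(\zeta/R)}$ converges to $\widehat k(\zeta)$ and is at most $e^{-c|\zeta|^\alpha}$
for $|\zeta|\le R^\eps$. Hence, almost surely,
\begin{equation}\label{e.fourier}
\int_{|\zeta|\le R^\eps}\bigl|E_0[e^{i\zeta\cdot X_t/R}]-\widehat k(\zeta)\bigr|\,d\zeta\to0 .
\end{equation}

Let $L$ be the power of two with $L\le R^{1-\eps/2}<2L$. If $\varphi$ is continuous and
integrable and has compactly supported Fourier transform, then \eqref{e.fourier} and
Fourier inversion give
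\[
(R/L)^d\,E_0\,\varphi\bigl((X_t-z)/L\bigr)=k(z/R)\int\varphi+o(1),
\]
uniformly in $z$. The indicator of $[0,1)^d$ lies between two such functions whose
integrals are arbitrarily close. Therefore, uniformly over cubes $Q$ of side $L$ and
points $z\in Q$,
\begin{equation}\label{e.stone}
R^dP_0(X_t\in Q)=L^d\bigl(k(z/R)+o(1)\bigr).
\end{equation}

Let $\Lambda(L)$ and the killed kernel $p^*$ be as in the proof of
Theorem~\ref{t.heat}, and let $\Pi$ be given by Theorem~\ref{t.poinc}. Put
\[
u=R^dp_t^*(0,\cdot),\qquad v(y)=k(y/R)/\bar\mu,\qquad m=R^{-d}\mu|_\cC .
\]
By \eqref{e.stay}, $u-R^dp_t(0,\cdot)\to0$ in $L^1(m)$ and in $L^2(m)$. The spectral
theorem gives $\cE(p_t^*(0,\cdot))\le t^{-1}p_t^*(0,0)$. So \eqref{e.zero} and
Theorem~\ref{t.heat} yield
\begin{equation}\label{e.flat}
\|u-\Pi u\|_{L^2(m)}^2\le CR^dL^\alpha t^{-1-d/\alpha}\to0 .
\end{equation}
Since $u\le C(\log t)^{d/2}$, Theorem~\ref{t.poinc}(ii) and \eqref{e.stone} show that
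\[
\Pi u=\frac{L^d}{\mu(\widetilde Q)}\bigl(k(z/R)+o(1)\bigr)\quad\text{on }\widetilde Q,
\]
uniformly in $Q$ and $z\in Q$. In particular $\Pi u\le C$.

Fix $a>1$. We claim that
\begin{equation}\label{e.ergodic}
\sum_Q\bigl|\mu(Q\cap\cC)-\bar\mu|Q|\bigr|=o(R^d),
\end{equation}
where the sum is over the subcubes of side $L$ that meet $\{|y|\le aR\}$. Indeed, the
sum does not decrease when the cubes are divided into subcubes $q$ of a fixed side.
By the ergodic theorem, the new sum divided by $R^d$ has upper limit at most
$Ca^d\,\EE\bigl|\mu(q\cap\cC)/|q|-\bar\mu\bigr|$. This tends to zero as the side of $q$ grows.

By \eqref{e.ergodic} and Theorem~\ref{t.poinc}(ii), we have $\Pi u-v\to0$ in $L^1(m)$ on
$\{|y|\le aR\}$. The ergodic theorem and the bound $k(z)\le C|z|^{-d-\alpha}$ show that,
for large $t$, the integral of $v$ over this set is at least $1-Ca^{-\alpha}$ and the
integral over its complement is at most $Ca^{-\alpha}$. Since $\Pi u\ge0$ and
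$\int\Pi u\,dm\le1$, letting $a\to\infty$ gives $\Pi u-v\to0$ in $L^1(m)$. Both functions
are bounded, so the convergence holds in $L^2(m)$ as well. By \eqref{e.flat},
$u-v\to0$ in $L^2(m)$. The same argument with the sets $\{|y|\le aR\}$ then gives
$u-v\to0$ in $L^1(m)$. Interpolation proves \eqref{e.lq} for $1\le q\le2$. If
$\alpha<2$, then $R^dp_t(0,\cdot)\le C$, which covers all finite $q$.

Finally, $p_{2t}(x,y)=\sum_zp_t(x,z)p_t(y,z)\mu(z)$. By \eqref{e.lq} with $q=2$ and the
ergodic theorem, $R(t)^dp_{2t}(x,y)\to\bar\mu^{-1}\int k^2$. Since
$\int k^2=2^{-d/\alpha}k(0)$ and $R(2t)/R(t)\to2^{1/\alpha}$, this is \eqref{e.llt}.
\end{proof}

We end by showing that \eqref{e.lq} has no analogue for $q=\infty$. Thus the range of
$q$ is optimal when $\alpha<2$. The obstruction comes from the endpoints of long edges.

\begin{theorem}\label{t.converse}
Almost surely on $\{0\in\cC\}$,
\[
\liminf_{t\to\infty}\ \sup_{y\in\cC}\Bigl|R(t)^dp_t(0,y)-\frac1{\bar\mu}\,k\Bigl(\frac y{R(t)}\Bigr)\Bigr|>0 .
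\]
\end{theorem}

\begin{proof}
Fix $\delta>0$ with $\alpha(1+2\delta)<d$. Outside an event negligible at scale $r$, the
set $\cC_r(0)$ lies in $\cC$ and has at least $cr^d$ vertices with at most $C$ neighbours
in $\Lambda_r$. Condition on the edges inside $\Lambda_r$. Independently, with
probability at least $cr^{-\alpha(1+2\delta)}$, each of these vertices has at most $C$
further neighbours, one of which has norm at least $r^{1+2\delta}$. By the
Borel--Cantelli lemma, for all large powers of two $r$ there is $x\in\Lambda_r\cap\cC$
with $\mu(x)\le C_1$ and with such a distant neighbour.

Choose $r$ so that $r^{1+\delta}$ is comparable to $R=R(t)$, and let $\eta(t)$ be the
supremum in the claim. We have $k\le k(0)$ and $k(x/R)\to k(0)$, while $k(z/R)\to0$ at
the distant neighbour $z$. Hence
\[
R^d\mu(x)\,\partial_tp_t(0,x)=R^d\sum_{y\sim x}\bigl(p_t(0,y)-p_t(0,x)\bigr)
\le2C_1\eta(t)-k(0)/\bar\mu+o(1).
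\]
By the Borel--Cantelli lemma, $T_y\le t/2$ for all $y\in\Lambda_r$ when $t$ is large. The
spectral theorem and Theorem~\ref{t.heat} then give
\[
|\partial_tp_t(0,x)|\le Ct^{-1}\bigl(p_{t/2}(0,0)\,p_{t/2}(x,x)\bigr)^{1/2}\le Ct^{-1-d/\alpha}=o(R^{-d}).
\]
Therefore $\liminf_{t\to\infty}\eta(t)\ge k(0)/(2C_1\bar\mu)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKN}
M.~Aizenman, H.~Kesten, and C.~M. Newman.
\newblock Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation.
\newblock {\em Comm. Math. Phys.}, 111(4):505--531, 1987.

\bibitem{BH}
M.~T. Barlow and B.~M. Hambly.
\newblock Parabolic {H}arnack inequality and local limit theorem for percolation clusters.
\newblock {\em Electron. J. Probab.}, 14:1--27, 2009.

\bibitem{BBY}
I.~Benjamini, N.~Berger, and A.~Yadin.
\newblock Long-range percolation mixing time.
\newblock {\em Combin. Probab. Comput.}, 17(4):487--494, 2008.

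\bibitem{Be}
N.~Berger.
\newblock Transience, recurrence and critical behavior for long-range percolation.
\newblock {\em Comm. Math. Phys.}, 226(3):531--558, 2002.

\bibitem{BT}
N.~Berger and Y.~Tokushige.
\newblock Scaling limits for random walks on long range percolation clusters.
\newblock Preprint, 2024.

\bibitem{Bi}
M.~Biskup.
\newblock On the scaling of the chemical distance in long-range percolation models.
\newblock {\em Ann. Probab.}, 32(4):2938--2977, 2004.

\bibitem{BCKW}
M.~Biskup, X.~Chen, T.~Kumagai, and J.~Wang.
\newblock Quenched invariance principle for a class of random conductance models with long-range jumps.
\newblock {\em Probab. Theory Related Fields}, 180:847--889, 2021.

\bibitem{CCK}
V.~H. Can, D.~A. Croydon, and T.~Kumagai.
\newblock Spectral dimension of simple random walk on a long-range percolation cluster.
\newblock {\em Electron. J. Probab.}, 27, 2022.

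\bibitem{CKW}
X.~Chen, T.~Kumagai, and J.~Wang.
\newblock Random conductance models with stable-like jumps: heat kernel estimates and {H}arnack inequalities.
\newblock {\em J. Funct. Anal.}, 279(7):108656, 2020.

\bibitem{CN}
J.~G. Conlon and A.~Naddaf.
\newblock Green's functions for elliptic and parabolic equations with random coefficients.
\newblock {\em New York J. Math.}, 6:153--225, 2000.

\bibitem{CS1}
N.~Crawford and A.~Sly.
\newblock Simple random walk on long range percolation clusters {I}: heat kernel bounds.
\newblock {\em Probab. Theory Related Fields}, 154:753--786, 2012.

\bibitem{CS2}
N.~Crawford and A.~Sly.
\newblock Simple random walk on long-range percolation clusters {II}: scaling limits.
\newblock {\em Ann. Probab.}, 41(2):445--502, 2013.

\bibitem{DLV}
B.~Dyda, J.~Lehrb\"ack, and A.~V. V\"ah\"akangas.
\newblock Fractional {P}oincar\'e and localized {H}ardy inequalities on metric spaces.
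\newblock arXiv preprint, August 2021.

\bibitem{ES}
B.~Efron and C.~Stein.
\newblock The jackknife estimate of variance.
\newblock {\em Ann. Statist.}, 9(3):586--596, 1981.

\bibitem{GO}
A.~Gloria and F.~Otto.
\newblock An optimal variance estimate in stochastic homogenization of discrete elliptic equations.
\newblock {\em Ann. Probab.}, 39(3):779--856, 2011.

\bibitem{Na}
J.~Nash.
\newblock Continuity of solutions of parabolic and elliptic equations.
\newblock {\em Amer. J. Math.}, 80:931--954, 1958.

\bibitem{St}
C.~Stone.
\newblock A local limit theorem for nonlattice multi-dimensional distribution functions.
\newblock {\em Ann. Math. Statist.}, 36:546--551, 1965.

\end{thebibliography}
\end{document}
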